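\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\renewcommand{\vec}[1]{{\boldsymbol{#1}}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Fundamental Limits of Coded Caching:\\ A Short Proof of the Partial Decomposition Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Tian established an inner bound to the memory-rate tradeoff of coded caching which connects the optimal uncoded prefetching scheme with the coded prefetching scheme of Tian and Chen. Their proof uses rank metric codes and three lemmas on the linear relations among the transmissions, one of which is derived from the converse theorem for uncoded prefetching. We give a short, self-contained proof of the whole bound. When the files are written as square-free polynomials, each part of the broadcast lies in a space whose dimension is revealed by one change of variables. This dimension gives the delivery rate, and the same dimension, with one user deleted, gives the memory saved by that user. A linear hash in each cache completes the construction. The resulting codes are binary, linear and zero-error, and they meet the bound to within a number of bits that does not grow with the file size.
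\end{abstract}

\section{Introduction}

Caches allow a network to move part of its traffic to a time when the requests are not yet known. In the model of Maddah-Ali and Niesen \cite{MN}, a server holds $N$ files of $F$ bits and serves $K$ users. During prefetching, every user stores $MF$ bits computed from the files. During delivery, every user names one file, and the server answers with a common message of $RF$ bits. Each user must decode its file from this message and its own cache. The problem is to determine the possible memory-rate pairs $(M,R)$.

Yu {\em et al.} \cite{YMA} solved this problem for caches that hold uncoded bits. Coding inside the caches can do better when the memory is small, as in the schemes of Tian and Chen \cite{TC} and G\'omez-Vilardeb\'o \cite{GV}. Zhang and Tian \cite{ZT} found that the schemes of \cite{YMA} and \cite{TC} belong to one family, obtained by splitting the transmissions of \cite{MN} to varying degrees. The resulting inner bound, which is their main theorem, contains pairs that the earlier schemes do not reach, such as $(4/3,5/6)$ for $(N,K)=(3,4)$.

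In this work, we prove that theorem in full from a single dimension count. The proof in \cite{ZT} selects a list of transmissions, shows that the list generates all the others, and then shows that it is linearly independent. We describe instead the set of values that each part of the broadcast can take. After a change of variables this set is spanned by monomials, so no relation among the transmissions has to be found or excluded. Moreover, the equations that help a user to resolve its cache turn out to be parts of a broadcast for the other $K-1$ users. The memory therefore needs no separate count. The proof uses only elementary algebra and the union bound.

Section \ref{sec:pre} reviews earlier work and fixes the notation. Section \ref{sec:view} gives the polynomial description and an example. The bound is stated in Section \ref{sec:bound} and proved in Section \ref{sec:scheme}, and Section \ref{sec:conclusion} contains closing remarks.

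\section{Related Results and Preliminaries}
\label{sec:pre}

The first two subsections give background and credit; no result quoted in them is used in our proof.

\subsection{Existing Schemes and Their Analysis}

For a parameter $t\in\{0,\ldots,K\}$, the scheme of \cite{MN} divides file $n$ into segments $W_{n,S}$, indexed by the sets $S$ of $t$ users. User $k$ stores the segments with $k\in S$. If user $k$ requests file $d_k$, the server sends the binary sum
\begin{align}
\sum_{k\in B}W_{d_k,B\setminus\{k\}}\label{eqn:MN}
\end{align}
for every set $B$ of $t+1$ users. Yu {\em et al.} \cite{YMA} choose one {\em leader} among the users requesting each file, and prove a cancellation identity which shows that the sets $B$ without a leader can be omitted. Extensions of this identity, with determinants as coefficients, appear in \cite{WSJTC,MT}.

In \cite{TC,ZT}, a user stores fewer symbols, namely linear combinations of the same segments. It first resolves these segments with the help of the broadcast, and then decodes its file. To supply the missing equations, Zhang and Tian split the sums (\ref{eqn:MN}) according to the files involved, and code across many instances of the scheme. We keep this design and replace its analysis. Theirs consists of a generalized cancellation identity, a separation lemma, a linear independence lemma deduced from the optimality theorem of \cite{YMA}, and two lemmas on linearized polynomials for the caches. Here Lemma \ref{lemma:dim} replaces both the identity and the independence lemma, separation becomes a comparison of degrees, and linearized polynomials are not needed.

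\subsection{Related Techniques}

The ring used below is the exterior algebra over $\F_2$, for which the product rule and linear changes of variables are standard. Exterior algebra has been applied to regenerating codes in \cite{DLW,DW}. For hotplug caching, Tuninetti \cite{Tun} gives a different polynomial description, in which the files are symmetric polynomials and a cache is obtained by fixing a variable.

Our prefetching is the binning argument of Slepian and Wolf \cite{SW}, in the form of linear hashing \cite{CW}. That random coefficients from a large field can take the place of rank metric codes is already noted in \cite{ZT}. Source coding with side information was used to interpret the delivery phase in \cite{WTP}.

\subsection{Demand Vectors and Types}

Write $[n]=\{1,\ldots,n\}$, and let $\binom ab=0$ unless $0\le b\le a$. For a demand vector $\vec d\in[N]^K$, let $m_n$ be the number of users requesting file $n$, and let $\vec m=(m_1,\ldots,m_N)$. As usual, the users know $\vec d$ during delivery; announcing it would cost $\lceil K\log_2N\rceil$ bits.

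The {\em type} of a set $S\subseteq[K]$ is the vector $\vec\tau$ with entries $\tau_n=|\{k\in S:d_k=n\}|$. The types of the sets of size $t+1$ are called {\em transmission types}. We write $\vec e_n$ for the $n$-th unit vector of length $N$.

\subsection{Square-Free Polynomials}

Give each user a variable, and let
\begin{align*}
\Lambda=\F_2[x_1,\ldots,x_K]/(x_1^2,\ldots,x_K^2).
\end{align*}
The monomials $x_S=\prod_{k\in S}x_k$, $S\subseteq[K]$, form a basis of this commutative ring. Every $f\in\Lambda$ is uniquely of the form $a+x_kb$ with $a$ and $b$ free of $x_k$, and we define $\partial_kf=b$. Then $\partial_k(x_jf)=x_j\partial_kf$ for $j\ne k$, while $\partial_k(x_kf)=a=f+x_k\partial_kf$. For a fixed demand vector, put
\begin{align*}
y_n=\sum_{j:\,d_j=n}x_j .
\end{align*}
Summing over $j$ gives the product rule
\begin{align}
\partial_k(y_nf)=
\begin{cases}
y_n\partial_kf+f,&n=d_k,\\
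y_n\partial_kf,&n\neq d_k.
\end{cases}\label{eqn:product}
\end{align}
Finally, let $[f]_{\vec\tau}$ be the part of $f$ made up of the monomials $x_S$ with $S$ of type $\vec\tau$; it is zero if there is no such set. Checking on monomials, we have
\begin{align}
[y_nf]_{\vec\tau}=y_n[f]_{\vec\tau-\vec e_n},\qquad
\partial_k[f]_{\vec\tau}=[\partial_kf]_{\vec\tau-\vec e_{d_k}}.\label{eqn:shift}
\end{align}

\section{A Polynomial View of Partial Decomposition}
\label{sec:view}

\subsection{Decoding by Differentiation}

An {\em instance} consists of one bit $W_{n,S}$ for each file $n$ and each set $S$ of $t$ users. Define
\begin{align*}
W_n=\sum_{|S|=t}W_{n,S}\,x_S,\qquad
U_k=(\partial_kW_1,\ldots,\partial_kW_N),\qquad
X=\sum_{n=1}^Ny_nW_n .
\end{align*}
The coefficients of $U_k$ are the bits $W_{n,S}$ with $k\in S$, so we also regard $U_k$ as a vector in $\F_2^p$, where
\begin{align*}
p=N\binom{K-1}{t-1}.
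\end{align*}
The coefficients of $X$ are the sums (\ref{eqn:MN}). By (\ref{eqn:product}),
\begin{align}
W_{d_k}=\partial_kX+\sum_{n=1}^Ny_n\,\partial_kW_n,\label{eqn:decode}
\end{align}
and thus $X$ and $U_k$ determine $W_{d_k}$.

The second case of (\ref{eqn:product}) explains why it helps to split $X$. If a part of $X$ does not involve file $d_k$, then its derivative with respect to $x_k$ depends on $U_k$ alone. It gives user $k$ information about $U_k$ which need not be stored.

\subsection{A Code Example}

Take the example of \cite{ZT}, with $(N,K,t)=(3,4,2)$, files $A,B,C$, and demands $(A,A,B,C)$. Here $X=(x_1+x_2)A+x_3B+x_4C$. The types $(2,1,0)$ and $(2,0,1)$ have one monomial each, and cost one bit each. Split the part of type $(1,1,1)$ into
\begin{align*}
A_{34}\,(x_1+x_2)x_3x_4\qquad\text{and}\qquad
(B_{14}+C_{13})\,x_1x_3x_4+(B_{24}+C_{23})\,x_2x_3x_4 .
\end{align*}
The first piece has two terms, but it becomes a single monomial when $x_1+x_2$ is taken as a variable. The two pieces thus cost three bits, for a total of five. Users 1 and 2 differentiate the second piece, and users 3 and 4 the first. Each obtains one equation in the nine bits of its $U_k$, which leaves eight bits for the cache to supply. A file has six bits, so these counts correspond to the pair $(4/3,5/6)$.

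\section{The Inner Bound to the Memory-Rate Tradeoff}
\label{sec:bound}

\subsection{Decomposition Patterns}

Fix $t$ and $\vec d$. A {\em decomposition pattern} $\pi$ chooses, for every transmission type $\vec\tau$, a partition of the set $\{n:\tau_n>0\}$. We write $(\vec\tau,P)\in\pi$ when $P$ is a block of the partition chosen for $\vec\tau$. One further pattern $\breve\pi$, called the {\em uncoded pattern}, is also allowed.

\subsection{The Inner Bound}

For a set $P$ of requested files, let
\begin{align*}
g(\vec m,\vec\tau,P)=\Bigg(\prod_{n\in P}\binom{m_n}{\tau_n}-\prod_{n\in P}\binom{m_n-1}{\tau_n}\Bigg)\prod_{n\in[N]\setminus P}\binom{m_n}{\tau_n}.
\end{align*}
The rate and the memories of a decomposition pattern are
\begin{align}
R_{\vec d,\pi}&=\sum_{(\vec\tau,P)\in\pi}g(\vec m,\vec\tau,P),\label{eqn:R}\\
M_{\vec d,\pi,k}&=p-\sum_{\substack{(\vec\tau,P)\in\pi:\\ \tau_{d_k}>0,\ d_k\notin P}}
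g(\vec m-\vec e_{d_k},\vec\tau-\vec e_{d_k},P).\label{eqn:M}
\end{align}
These are the expressions of \cite{ZT}, term by term. Indeed, the factors with $\tau_n=0$ equal $1$, and since $d_k\notin P$, the shift in (\ref{eqn:M}) only replaces the factor $\binom{m_{d_k}}{\tau_{d_k}}$ by $\binom{m_{d_k}-1}{\tau_{d_k}-1}$. For the uncoded pattern, let $h=\min(K-t,N)$ and
\begin{align}
R_{\vec d,\breve\pi}=h\binom Kt,\qquad M_{\vec d,\breve\pi,k}=p-h\binom{K-1}{t-1}.\label{eqn:uncoded}
\end{align}

Let $\mathcal R^{(t)}$ be the set of pairs $(M,R)$ such that, for every $\vec d$, there is a probability distribution $(\alpha_{\vec d,\pi})$ on the patterns, including $\breve\pi$, with
\begin{align}
\sum_\pi\alpha_{\vec d,\pi}R_{\vec d,\pi}\le R\binom Kt,\qquad
\sum_\pi\alpha_{\vec d,\pi}M_{\vec d,\pi,k}\le M\binom Kt\quad\text{for all }k\in[K].\label{eqn:LP}
\end{align}
In \cite{ZT} this is required of one demand vector from each class under renaming of users and files. Renaming carries patterns to patterns and preserves (\ref{eqn:R})--(\ref{eqn:LP}), so the region is the same.

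\begin{definition}
\label{def:ach}
A pair $(M,R)$ is achievable if, given $\delta>0$, all large enough $F$ admit a code that serves every demand vector without error, using at most $(M+\delta)F$ bits per cache and at most $(R+\delta)F$ transmitted bits.
\end{definition}

\begin{theorem}[Zhang and Tian {\cite[Theorem 1]{ZT}}]
\label{theorem:main}
For all $N,K\geq1$, every pair in the closed convex hull of $\mathcal R^{(0)}\cup\cdots\cup\mathcal R^{(K)}$ is achievable.
\end{theorem}

\section{The Coding Scheme}
\label{sec:scheme}

Fix $(M,R)\in\mathcal R^{(t)}$ and weights satisfying (\ref{eqn:LP}). We describe the two phases, prove the dimension count, and then verify the code. Throughout, $O(1)$ denotes a quantity bounded independently of $F$.

\subsection{The Prefetching Strategy}

Pad the files with zeros and divide them into $r=\lceil F/\binom Kt\rceil$ instances. For every $\vec d$, round the numbers $r\alpha_{\vec d,\pi}$ up or down to integers $r_{\vec d,\pi}$ with sum $r$. By (\ref{eqn:LP}),
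\begin{align}
\max_{\vec d}\sum_\pi r_{\vec d,\pi}R_{\vec d,\pi}\le RF+O(1),\qquad
\mu\triangleq\max_{\vec d,k}\sum_\pi r_{\vec d,\pi}M_{\vec d,\pi,k}\le MF+O(1).\label{eqn:sizes}
\end{align}
Let $\vec u_k\in\F_2^{rp}$ list the vectors $U_k$ of all the instances. User $k$ stores $H_k\vec u_k$, where $H_k$ is a binary matrix with
\begin{align*}
s=\mu+\lceil K\log_2N\rceil
\end{align*}
rows. This matrix does not depend on the demands, and is chosen in Section \ref{sec:correct}.

\subsection{The Delivery Strategy}

Given $\vec d$, the server applies pattern $\pi$ to $r_{\vec d,\pi}$ of the instances, in an order fixed beforehand. Consider one instance.

If the pattern is $\breve\pi$, then for each set $S$ of $t$ users, fix $h$ files which include all those requested by the users outside $S$. This is possible because these users request at most $\min(K-t,N)=h$ different files. The server sends $W_{n,S}$ for these $h$ files.

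If $\pi$ is a decomposition pattern, the server sends the pieces
\begin{align*}
X_{\vec\tau,P}=\Big[\sum_{n\in P}y_nW_n\Big]_{\vec\tau},\qquad(\vec\tau,P)\in\pi .
\end{align*}
Each piece is sent by giving its coordinates in a fixed basis of the space
\begin{align}
J_{\vec\tau,P}=\Big\{\Big[\sum_{n\in P}y_nf_n\Big]_{\vec\tau}:\ f_n\in\Lambda\Big\},\label{eqn:J}
\end{align}
which contains it and does not depend on the contents of the files.

\subsection{An Auxiliary Lemma}

\begin{lemma}
\label{lemma:dim}
For any number of users, any demand vector, any type $\vec\tau$, and any set $P$ of requested files, $\dim J_{\vec\tau,P}=g(\vec m,\vec\tau,P)$.
\end{lemma}

\begin{proof}
For each $n\in P$, choose a leader $\ell_n$ who requests file $n$. Let $\sigma$ substitute $y_n$ for $x_{\ell_n}$, for all $n\in P$, and fix the other variables. Since $y_n^2=0$ in characteristic two, $\sigma$ is a well-defined ring homomorphism of $\Lambda$. It preserves types, and
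\begin{align*}
\sigma(y_n)=y_n+(y_n-x_{\ell_n})=x_{\ell_n},\qquad n\in P,
\end{align*}
so it is its own inverse. Hence $\sigma$ maps $J_{\vec\tau,P}$ isomorphically onto $\{[\sum_{n\in P}x_{\ell_n}f_n]_{\vec\tau}:f_n\in\Lambda\}$. A basis of the latter space is given by the monomials $x_B$ such that $B$ has type $\vec\tau$ and contains a leader. Their number is that of all sets of type $\vec\tau$, less those avoiding the leaders, which is $g(\vec m,\vec\tau,P)$.
\end{proof}

\subsection{The Correctness of the Scheme}
\label{sec:correct}

We apply the lemma once to all the users, and once to all the users but one.

\begin{prop}
\label{prop:one}
Suppose that one instance is delivered with pattern $\pi$ under the demand vector $\vec d$. Then, for every user $k$:
\begin{enumerate}
\item[(i)] the message has $R_{\vec d,\pi}$ bits;
\item[(ii)] the message and $U_k$ together determine $W_{d_k}$;
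\item[(iii)] the message alone determines $L(U_k)$, where $L=L_{\vec d,\pi,k}$ is a linear map on $\F_2^p$ whose kernel has dimension $M_{\vec d,\pi,k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Under $\breve\pi$, the message has $h\binom Kt$ bits. They include every $W_{d_k,S}$ with $k\notin S$, and exactly $h\binom{K-1}{t-1}$ coordinates of $U_k$. All three claims follow, with $L$ the projection onto these coordinates.

Now let $\pi$ be a decomposition pattern. Claim (i) is Lemma \ref{lemma:dim}, summed over the pieces. Each monomial of $y_nW_n$ has a transmission type $\vec\tau$ with $\tau_n>0$, and $n$ lies in exactly one block for that type. The pieces therefore add up to $X$, and (\ref{eqn:decode}) gives (ii).

For (iii), write $\vec e=\vec e_{d_k}$, and consider the pairs $(\vec\tau,P)\in\pi$ with $\tau_{d_k}>0$ and $d_k\notin P$. For each of them, (\ref{eqn:product}) and (\ref{eqn:shift}) give
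\begin{align}
\partial_kX_{\vec\tau,P}
=\Big[\sum_{n\in P}y_n\,\partial_kW_n\Big]_{\vec\tau-\vec e}
=\sum_{n\in P}y_n\,[\partial_kW_n]_{\vec\tau-\vec e-\vec e_n}.\label{eqn:derivative}
\end{align}
The left side is known from the message, and the right side is linear in $U_k$. Let $L(U_k)$ be the list of these polynomials.

As $U_k$ ranges over $\F_2^p$, the $\partial_kW_n$ range independently over all homogeneous polynomials of degree $t-1$ in the variables other than $x_k$. The $y_n$ with $n\in P$ are also free of $x_k$, and for the type $\vec\tau-\vec e$, only the terms of degree $t-1$ of the $f_n$ matter in (\ref{eqn:J}). Thus (\ref{eqn:derivative}) ranges over exactly the space $J_{\vec\tau-\vec e,P}$ of the system with user $k$ deleted. By Lemma \ref{lemma:dim}, this entry of $L$ has rank $g(\vec m-\vec e,\vec\tau-\vec e,P)$.

A given part $[\partial_kW_n]_{\vec\rho}$ occurs in at most one entry, because $\vec\tau$ must equal $\vec\rho+\vec e+\vec e_n$ and $P$ must be the block containing $n$. The entries thus depend on disjoint sets of coordinates of $U_k$, and their ranks add. By (\ref{eqn:M}), $\dim\ker L=M_{\vec d,\pi,k}$.
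\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix a user $k$. Apply Proposition \ref{prop:one}(iii) to every instance. Under the demand vector $\vec d$, the broadcast determines $\vec u_k$ modulo a subspace $V_{\vec d}\subseteq\F_2^{rp}$, the direct sum of the kernels, and
\begin{align*}
\dim V_{\vec d}=\sum_\pi r_{\vec d,\pi}M_{\vec d,\pi,k}\le\mu .
\end{align*}
The $N^K$ subspaces $V_{\vec d}$ together contain fewer than $N^K2^\mu\le2^s$ nonzero vectors. A uniformly random binary matrix with $s$ rows sends a given nonzero vector to zero with probability $2^{-s}$. By the union bound, some matrix is injective on every $V_{\vec d}$; take it as $H_k$.

For every demand vector, the broadcast and the cache $H_k\vec u_k$ now determine $\vec u_k$, and Proposition \ref{prop:one}(ii) gives the requested file. By (\ref{eqn:sizes}) and Proposition \ref{prop:one}(i), each cache has at most $MF+O(1)$ bits and the broadcast at most $RF+O(1)$ bits. Hence $(M,R)$ is achievable.

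Finally, the set of achievable pairs is convex, since the files can be cut into two parts in any proportion and a separate code used on each part. It is closed because of the slack $\delta$ in Definition \ref{def:ach}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The rate and the memory in the bound of Zhang and Tian come from the same monomial count, made for $K$ users and for $K-1$ users. Together with the product rule and a linear hash, this count proves the whole bound with binary linear codes.

When the weights $\alpha_{\vec d,\pi}$ are rational, the constant overhead can be removed for suitable file sizes. Choose $r$ so that all $r\alpha_{\vec d,\pi}$ are integers, and replace bits by symbols of $\F_q$, where $q>N^K$ is a power of two. The algebra is unchanged. The spaces $V_{\vec d}$ then contain at most $N^K(q^\mu-1)/(q-1)<q^\mu$ lines through the origin, so the union bound succeeds with $s=\mu$. In either version the matrices $H_k$ are only shown to exist, whereas the rank metric codes of \cite{ZT} are explicit, at the price of a much larger field.

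\end{document}
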